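\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{font=\normalfont,label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{auxlem}[thm]{Auxiliary Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathcal U}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\brck}[1]{\lVert #1\rVert}
\newcommand{\bproj}[1]{\lvert #1\rvert}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\funext}{\mathsf{funext}}
\newcommand{\idf}{\mathsf{id}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\CC}{\mathsf C}
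\newcommand{\FF}{\mathbb F_2}

\begin{document}

\title[Constant Functions and Truncation Levels]{Constant Functions and Truncation Levels\\ in Martin-L\"of Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homotopy type theory, Hedberg's theorem, weakly constant functions, factorization, truncation, coherence conditions, function extensionality}

\begin{abstract}
Kraus, Escard\'o, Coquand and Altenkirch showed that a weakly constant function factors through the propositional truncation of its domain if it is an endofunction, or if its codomain is a set. They asked whether the factorization of all weakly constant functions implies uniqueness of identity proofs. We prove that it does, one type at a time and without function extensionality: a type is a set if and only if every weakly constant function into it factors.

With function extensionality, we extend this to all truncation levels. A type is an $n$-type if and only if every function into it with $n+1$ levels of constancy factors. This is a converse to Kraus's universal property of the truncation, and it rests on a higher form of Hedberg's Theorem. When all codomains are considered at once, even the equation in the factorization can be dropped. Finally, a model in families of chain complexes shows that these extensions need function extensionality.
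\end{abstract}

\maketitle

\section{Introduction}

The propositional truncation $\brck X$ of a type $X$ records that $X$ has an element without providing one. Its recursion principle only constructs functions into propositions. To extend a function $f:X\to Y$ to $\brck X$ for a general type $Y$, one has to know that $f$ is constant in some sense. The simplest candidate is \emph{weak constancy}, which says that any two values of $f$ are equal.

This notion was studied by Kraus, Escard\'o, Coquand and Altenkirch~\cite{KECA}, starting from Hedberg's Theorem~\cite{Hedberg}. Their main result is that a weakly constant endofunction on $X$ factors through $\brck X$. They obtain the same conclusion when the codomain is a set, and when the domain is a sum of two propositions. Kraus~\cite{Kraus} showed that, for a function into an $n$-type, it is enough to have $n+1$ levels of constancy and coherence data. Related descriptions of the truncation are due to van Doorn~\cite{vanDoorn} and Rijke~\cite{Rijke}. On the negative side, Shulman~\cite{Shulman} proved that the univalence axiom is inconsistent with the factorization of all weakly constant functions.

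Two questions are left open in~\cite[Section 9]{KECA}. One is whether the truncation is definable in Martin-L\"of type theory, and a negative answer has been announced by Swan~\cite{Swan}. The other is whether the factorization of all weakly constant functions implies uniqueness of identity proofs (UIP). We answer the second question positively. In fact, we determine exactly which codomains admit the factorization: they are the sets. The proof uses neither univalence nor function extensionality, and it tests a single family of functions, the partial majority operation. The idea comes from topological algebra, where it is known from the work of Taylor~\cite{Taylor} that a majority operation forces homotopy groups to vanish. To our knowledge, the type-theoretic version for total majority operations is due to Opr\v sal and is part of the library~\cite{TypeTopology}.

One then wants to know whether Kraus's theorem has a converse at every level. Assuming function extensionality, we show that it does: if all functions into $Y$ with $n+1$ levels of constancy factor, then $Y$ is an $n$-type. The main step is a characterization of $n$-types by a property of their path spaces, which for $n=0$ is the form of Hedberg's Theorem proved in~\cite{KECA}. We also consider the weaker demand that such a function $X\to Y$ yield \emph{some} function $\brck X\to Y$, not necessarily related to the given one. This says nothing about an inhabited type $Y$. Still, it holds for all $Y$ only if all types are $n$-types.

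Function extensionality cannot be removed from these extensions. We construct a model in which the weaker demand is met by all weakly constant functions, and in which one coherence condition always suffices for a factorization, although some type is not an $n$-type for any $n$. The question of~\cite{KECA} is thus the last case in which extensionality can be avoided.

\subsection*{Contents}
Section~\ref{sec:prelim} fixes the type theory. Section~\ref{sec:sets} characterizes sets and answers the question of~\cite{KECA}. In Section~\ref{sec:constancy}, we define higher constancy and compare it with Kraus's conditions. Section~\ref{sec:levels} contains the higher form of Hedberg's Theorem and the characterization of $n$-types. Section~\ref{sec:global} treats the weaker demand, Section~\ref{sec:model} presents the counter-model, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

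We work in the theory of~\cite{KECA}: intensional Martin-L\"of type theory (MLTT) with $\mathbf 0$, $\mathbf 1$, coproducts, $\Sigma$-types, $\Pi$-types with the $\eta$-rule, identity types and universes. By a type we mean an element of an arbitrary fixed universe $\UU$. Univalence is never assumed. Notation follows~\cite{HoTT}; in particular, $\equiv$ is judgmental equality, $p\cdot q$ is path composition, and $p_*$ is transport. Statements are read under the propositions-as-types interpretation unless we write ``merely''. For example, ``every weakly constant function factors'' means that a factorization is given as a function of the data. The letters $k$ and $n$ stand for numerals.

\emph{Truncation levels.} A type is a \emph{proposition}, or $(-1)$-type, if any two of its elements are equal. It is an $(n+1)$-type if its path spaces are $n$-types. The $0$-types are called \emph{sets}, and UIP says that all types are sets. Every proposition is a set.

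\emph{Propositional truncation.} As in~\cite[Definition 3.6]{KECA}, we assume for each type $X$ a proposition $\brck X$ and a function $\bproj-:X\to\brck X$, such that every function from $X$ to a proposition $P$ gives a function $\brck X\to P$. No judgmental computation rule is assumed. We call $X$ \emph{merely inhabited} if we have an element of $\brck X$.

\emph{Function extensionality.} This principle is assumed in Sections~\ref{sec:constancy}--\ref{sec:global} only. We write $\funext$ for the equivalence from pointwise equalities to equalities of functions. We use the following consequences, none of which needs univalence~\cite[Chapters 4, 7.1 and 7.2]{HoTT}. Being an equivalence and being an $n$-type are propositions. The $n$-types are closed under retracts and dependent products. A type $Y$ is an $n$-type if and only if the loop space $\Omega^{n+1}(Y,y)$ is contractible for every $y:Y$. Recall also that function extensionality is derivable if the truncation has its judgmental computation rule~\cite[Corollary 8.3]{KECA}.

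\begin{defi}
Let $f:X\to Y$ be a function.
\begin{enumerate}
\item It is \emph{weakly constant} if there is $c:\Pi_{x,x':X}\,f(x)=f(x')$. Such a proof $c$ is \emph{coherent} if $c(x,x')\cdot c(x',x'')=c(x,x'')$ for all $x,x',x'':X$.
\item It \emph{factors through} a type $P$ if it is pointwise equal to a composite $X\to P\to Y$. We say that $f$ \emph{factors} if it factors through $\brck X$.
\item It is \emph{left-cancellable} if $f(x)=f(x')$ implies $x=x'$ for all $x,x':X$.
\item The type of \emph{cones} on $f$ is $\cone(f)\defeq\Sigma_{y:Y}\,\Pi_{x:X}\;y=f(x)$.
\end{enumerate}
\end{defi}

Since $\brck X$ is a proposition, $f$ factors if and only if there is a function $\brck X\to\cone(f)$. We will use two results of~\cite{KECA}, neither of which needs function extensionality.

\begin{thm}[{\cite[Theorems 3.10 and 5.4]{KECA}}]\label{thm:known}
Let $Y$ be a type.
\begin{enumerate}
\item If $\brck{y=y'}\to(y=y')$ for all $y,y':Y$, then $Y$ is a set.
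\item If $Y$ is a set, then every weakly constant function into $Y$ factors.
\end{enumerate}
\end{thm}

\section{Sets from Factorizations}\label{sec:sets}

We begin with the converse of Theorem~\ref{thm:known}(ii). Function extensionality is not used in this section.

\begin{thm}\label{thm:sets}
For a type $Y$, the following are logically equivalent:
\begin{enumerate}
\item $Y$ is a set
\item every weakly constant function into $Y$ factors
\item every weakly constant function into $Y$ factors through some proposition
\item every weakly constant function into $Y$ has a coherent proof of weak constancy.
\end{enumerate}
The implications \textup{(iii) $\Rightarrow$ (iv) $\Rightarrow$ (i)} hold in MLTT without truncations.
\end{thm}

In (iv), the coherent proof need not be related to the given one. For the proof of the theorem, fix $a:Y$. Given $x,y:Y$, consider the type of proofs that two of the points $a,x,y$ agree,
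\begin{equation}
M(x,y)\defeq(a=x)+(a=y)+(x=y),
\end{equation}
and the function $\maj_{x,y}:M(x,y)\to Y$ which returns the repeated point,
\begin{equation}
\maj_{x,y}(\inj_1p)\defeq a,\qquad \maj_{x,y}(\inj_2q)\defeq a,\qquad \maj_{x,y}(\inj_3r)\defeq x.
\end{equation}
This function is weakly constant. Indeed, its values at two arguments are judgmentally equal unless exactly one of them has the form $\inj_3r$. The other is then $\inj_1p$ or $\inj_2q$, and we have the path $p$ or $q\cdot r^{-1}$ from $a$ to $x$.

\begin{lem}[Majority Lemma]\label{lem:majority}
If $\maj_{x,y}$ has a coherent proof of weak constancy $c_{x,y}$ for all $x,y:Y$, then $a=a$ is a proposition.
\end{lem}

\begin{proof}
Write $w_i\defeq\inj_i\refl_a:M(a,a)$ and $\ell_{ij}\defeq c_{a,a}(w_i,w_j):a=a$. For any $x:Y$ and $p:a=x$, we have
\begin{align}
c_{x,a}(\inj_1p,\inj_2\refl_a)&=\ell_{12}&&\text{in the type }a=a,\label{eq:m1}\\
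c_{x,x}(\inj_1p,\inj_3\refl_x)&=\ell_{13}\cdot p&&\text{in the type }a=x.\label{eq:m2}
\end{align}
Both equations follow by based path induction on $p$. Now let $p:a=a$. The coherence of $c_{a,a}$ gives
\[
c_{a,a}(\inj_1p,w_2)\cdot c_{a,a}(w_2,w_3)=c_{a,a}(\inj_1p,w_3).
\]
By~\eqref{eq:m1} and~\eqref{eq:m2}, this says $\ell_{12}\cdot\ell_{23}=\ell_{13}\cdot p$. Hence every loop $p$ is equal to $\ell_{13}^{-1}\cdot\ell_{12}\cdot\ell_{23}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
The implication (i) $\Rightarrow$ (ii) is Theorem~\ref{thm:known}(ii), and (ii) $\Rightarrow$ (iii) is trivial.

For (iii) $\Rightarrow$ (iv), suppose that we have $i:X\to P$, $m:P\to Y$ and $h:\Pi_{x:X}\,f(x)=m(i(x))$, where $\pi$ proves that $P$ is a proposition. Put
\[
c(x,x')\defeq h(x)\cdot\ap_m\bigl(\pi(i(x),i(x'))\bigr)\cdot h(x')^{-1}.
\]
As $P$ is a set, we have $\pi(u,v)\cdot\pi(v,w)=\pi(u,w)$ for all $u,v,w:P$. So $c$ is coherent.

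Assuming (iv), Lemma~\ref{lem:majority} shows that $a=a$ is a proposition for every $a:Y$. For $p,q:a=b$, we get $p\cdot q^{-1}=\refl_a$ and thus $p=q$.
\end{proof}

\begin{cor}\label{cor:uip}
All weakly constant functions factor if and only if UIP holds. \qed
\end{cor}

A univalent universe is not a set, so applying the corollary in the next universe recovers the inconsistency found by Shulman.

It matters that the factorizations are given as data. Under excluded middle, every weakly constant $f:X\to Y$ \emph{merely} factors, as one sees by deciding $\brck X$. Excluded middle is consistent with univalence~\cite{KL}, so mere factorization does not imply UIP.

\section{Higher Constancy}\label{sec:constancy}

From here until the end of Section~\ref{sec:global}, we assume function extensionality. A function $f:X\to Y$ is weakly constant exactly if there is a function $X\to\cone(f)$. We obtain stronger conditions by asking that this function be constant in turn.

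\begin{defi}\label{def:constant}
For types $X$ and $Y$, define
\begin{equation}
\CC_0(X,Y)\defeq\mathbf 1,\qquad \CC_{k+1}(X,Y)\defeq\Sigma_{f:X\to Y}\,\CC_k(X,\cone(f)).
\end{equation}
A function $f:X\to Y$ is \emph{$k$-constant} if we have an element of $\CC_k(X,\cone(f))$. Further, define $\delta_k:Y\to\CC_k(X,Y)$ by
\begin{equation}
\delta_0(y)\defeq\star,\qquad \delta_{k+1}(y)\defeq\bigl(\lambda x.y,\ \delta_k(y,\lambda x.\refl_y)\bigr).
\end{equation}
\end{defi}

Thus $\CC_{k+1}(X,Y)$ is the type of $k$-constant functions. Every function is $0$-constant, and $f$ is $(k+1)$-constant if there is a $k$-constant function $X\to\cone(f)$. In particular, $1$-constancy is logically equivalent to weak constancy.

If pushouts are available, $\CC_k(X,Y)$ is equivalent to the type of functions into $Y$ from the $k$-fold join power of $X$, as used in~\cite{Rijke}. The conditions studied below are then analogues of bounds on the sectional and the relative category of a fibration~\cite{Schwarz,DE}. We do not use this description.

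Functions $u:X'\to X$ and $v:Y\to Y'$ induce a function $\CC_k(u,v):\CC_k(X,Y)\to\CC_k(X',Y')$. It is trivial for $k=0$, and
\begin{equation}\label{eq:functor}
\CC_{k+1}(u,v)(f,g)\defeq\bigl(v\circ f\circ u,\ \CC_k(u,v')(g)\bigr),
\end{equation}
where $v':\cone(f)\to\cone(v\circ f\circ u)$ sends $(y,h)$ to $(v(y),\lambda x'.\ap_v(h(u(x'))))$. We abbreviate $\CC_k(\idf,v)$ to $v_\sharp$.

\begin{lem}\label{lem:closure}
Constancy has the following closure properties.
\begin{enumerate}
\item If $f$ is $k$-constant, then so is any composite $v\circ f\circ u$.
\item If $f_a:X\to Y_a$ is $k$-constant for each $a:A$, then so is $\lambda x.\lambda a.f_a(x):X\to\Pi_{a:A}Y_a$.
\item Let $X$ be merely inhabited and $S$ a family of propositions over $Y$. A function $f:X\to\Sigma_{y:Y}S(y)$ is $k$-constant if $\fst\circ f$ is.
\item We have $v_\sharp(\delta_k(y))=\delta_k(v(y))$. If $v$ is an equivalence, then so is $v_\sharp$.
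\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is given by~\eqref{eq:functor}.

Part (ii) is proved by induction on $k$, the case $k=0$ being trivial. If each $f_a$ is $(k+1)$-constant, the induction hypothesis gives a $k$-constant function $X\to\Pi_{a:A}\cone(f_a)$. By function extensionality, its codomain maps to $\cone(\lambda x.\lambda a.f_a(x))$, and we apply (i).

For (iii), it suffices to find a function $\cone(\fst\circ f)\to\cone(f)$. Let $(y,h)$ be given. To prove the proposition $S(y)$, we may assume $x:X$ and transport $\snd(f(x))$ along $h(x)^{-1}$. All the paths $h(x)$ then lift to $\Sigma_{y:Y}S(y)$, because $S$ is propositional.

Both claims in (iv) follow by induction on $k$. For the first, note that $v'(y,\lambda x.\refl)\equiv(v(y),\lambda x.\refl)$. For the second, note that $v\circ-$ and $v'$ are equivalences whenever $v$ is.
\end{proof}

The next statement is the form that the positive result of~\cite{Kraus} takes for Definition~\ref{def:constant}.

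\begin{lem}\label{lem:positive}
For $n\geq-1$, every $(n+1)$-constant function into an $n$-type factors.
\end{lem}

\begin{proof}
For $n=-1$, this is the recursion principle of the truncation. Let $f:X\to Y$ be $(n+2)$-constant, where $Y$ is an $(n+1)$-type. Assuming $\brck X$, we need an element of $\cone(f)$. There is an $(n+1)$-constant function $X\to\cone(f)$, so by induction it suffices to show that $\cone(f)$ is an $n$-type.

This is a proposition, so we may assume $x_0:X$. Then $\cone(f)$ is a retract of the $n$-type $\Pi_{x:X}\,f(x_0)=f(x)$, via
\[
(y,h)\mapsto\lambda x.\,h(x_0)^{-1}\cdot h(x)\qquad\text{and}\qquad h'\mapsto(f(x_0),h').
\]
Indeed, $(y',\lambda x.\,e^{-1}\cdot h(x))=(y,h)$ holds for every $e:y=y'$ by path induction, and we take $e\defeq h(x_0)$.
\end{proof}

Kraus measures constancy differently. For $f:X\to Y$, he asks for a path for each pair of points of $X$, a filler for the triangle formed at each triple, a filler for the tetrahedron formed at each quadruple, and so on. Only the general shape of these conditions will matter.

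\begin{defi}
The type $\mathbf 1$ has \emph{height $0$ over $X$}. A type has \emph{height $k+1$ over $X$} if it is equivalent to one of the form $\Sigma_{c:\Pi_{x:X}N(x)}K'(c)$, where every $K'(c)$ has height $k$ over $X$. A \emph{constancy condition of height $k$} for $Y$ assigns to each $X$ and $f:X\to Y$ a type $K(f)$ of height $k$ over $X$, and to each $X$ and $y:Y$ an element of $K(\lambda x.y)$.
\end{defi}

Weak constancy has height $1$, weak constancy with a coherent proof has height $2$, and the first $k$ of Kraus's conditions together have height $k$.

\begin{lem}\label{lem:compare}
A $k$-constant function satisfies every constancy condition of height $k$.
\end{lem}

\begin{proof}
We first construct a function $\CC_k(X,K)\to K$ for any type $K$ of height $k$ over $X$. The case $k=0$ is trivial. Let $K\equiv\Sigma_{c:\Pi_{x:X}N(x)}K'(c)$ have height $k+1$, and let $(t,g):\CC_{k+1}(X,K)$. Define $c(x)\defeq\fst(t(x))(x)$. If $((c',s),h)$ is a cone on $t$, then $h(x)$ gives $c'(x)=c(x)$ for each $x$. So $c'=c$, and we can transport $s$ to $K'(c)$. This defines a function $\cone(t)\to K'(c)$, which turns $g$ into an element of $\CC_k(X,K'(c))$. By induction we get an element of $K'(c)$, and hence of $K$.

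Now let $K$ be a constancy condition of height $k$. A cone $(y,h)$ on $f$ gives $(\lambda x.y)=f$, so we have a function $\cone(f)\to K(f)$. It turns a proof of $k$-constancy into an element of $\CC_k(X,K(f))$, which yields $K(f)$.
\end{proof}

\section{Hedberg's Theorem at Every Truncation Level}\label{sec:levels}

A type $A$ has \emph{split support} if $\brck A\to A$. Equivalently, every function $X\to A$ gives a function $\brck X\to A$. The second formulation has a higher version.

\begin{defi}
A type $A$ is \emph{$k$-split} if, for every type $X$ and every $k$-constant function $X\to A$, there is a function $\brck X\to A$.
\end{defi}

No equation between the two functions is required here.

\begin{thm}\label{thm:levels}
For $n\geq0$ and a type $Y$, the following are logically equivalent:
\begin{enumerate}
\item $Y$ is an $n$-type
\item all path spaces of $Y$ are $n$-split
\item every $(n+1)$-constant function into $Y$ factors.
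\end{enumerate}
\end{thm}

The proof depends on two observations about $\delta_k$, one on its fibres and one on its action on paths. For $g:\CC_k(X,A)$, write
\begin{equation}
F(g)\defeq\Sigma_{a:A}\;\delta_k(a)=g.
\end{equation}

\begin{auxlem}\label{aux:fibre}
Let $g:\CC_k(X,A)$. For any functions $u:W\to X$ and $w:W\to F(g)$, the composite $\fst\circ w:W\to A$ is $k$-constant.
\end{auxlem}

\begin{proof}
We use induction on $k$, for all $A$ at once. The case $k=0$ is trivial. For $g:\CC_{k+1}(X,A)$, write $f\defeq\fst(g)$ and $g'\defeq\snd(g)$. To each $(a,e):F(g)$ we assign an element $\kappa(a,e):F(g')$ and a proof of $\Pi_{x:X}\,a=f(x)$. By path induction on $e$, it suffices to do so when $g\equiv\delta_{k+1}(a)$, where we take $((a,\lambda x.\refl),\refl)$ and $\lambda x.\refl$.

By the induction hypothesis, $\fst\circ\kappa\circ w:W\to\cone(f)$ is $k$-constant. We also have paths $\epsilon_z:\fst(w(z))=f(u(z))$ for $z:W$, and thus a function
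\[
\cone(f)\to\cone(\fst\circ w),\qquad(b,h)\mapsto\bigl(b,\lambda z.\,h(u(z))\cdot\epsilon_z^{-1}\bigr).
\]
The composite $W\to\cone(\fst\circ w)$ is $k$-constant by Lemma~\ref{lem:closure}(i), as required.
\end{proof}

\begin{auxlem}\label{aux:paths}
For $a_1,a_2:A$, there is a function $\CC_k(X,a_1=a_2)\to(\delta_k(a_1)=\delta_k(a_2))$.
\end{auxlem}

\begin{proof}
Again we use induction on $k$, and the case $k=0$ is trivial. Let $(f,g):\CC_{k+1}(X,a_1=a_2)$. Put $f_i\defeq\lambda x.a_i$ and $c_i\defeq(a_i,\lambda x.\refl):\cone(f_i)$, and let $e\defeq\funext(f):f_1=f_2$. We have to prove $(f_1,\delta_k(c_1))=(f_2,\delta_k(c_2))$.

For arbitrary $f_i$, $c_i$ and $e$, this equation follows from $\delta_k(e_*c_1)=\delta_k(c_2)$, by path induction on $e$. By the induction hypothesis, it therefore suffices to find an element of $\CC_k(X,e_*c_1=c_2)$. Since we have $g:\CC_k(X,\cone(f))$, a function
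\[
\cone(f)\to(e_*c_1=c_2)
\]
is enough. Let $(p,h):\cone(f)$. Then $(\lambda x.p)=f$, so we may assume $f\equiv\lambda x.p$. By path induction on $p$, we may further assume $a_2\equiv a_1$ and $p\equiv\refl$. Now $e=\refl$ and $c_1\equiv c_2$, which gives the equation.
\end{proof}

The following lemma lowers the level of constancy by one, at the cost of passing to path spaces. Its case $k=0$ is similar to the argument about epimorphisms in~\cite[Lemma 7.4]{KECA}.

\begin{lem}[Reduction Lemma]\label{lem:reduction}
Let $A$ be a type and $k\geq0$. Suppose that, for every merely inhabited type $X$, we have a function
\begin{equation}\label{eq:r}
r:\Pi_{g:\CC_{k+1}(X,A)}\;\brck{F(g)}\to A
\end{equation}
for which $\rho\defeq\lambda a.\,r(\delta_{k+1}(a),\bproj{(a,\refl)})$ is left-cancellable. Then the path spaces of $A$ are $k$-split.
\end{lem}

\begin{proof}
Suppose that we have $\brck X$ and a $k$-constant function $X\to(a_1=a_2)$, that is, an element of $\CC_{k+1}(X,a_1=a_2)$. Auxiliary Lemma~\ref{aux:paths} gives $\delta_{k+1}(a_1)=\delta_{k+1}(a_2)$. The second argument of $r$ ranges over a proposition, so $\rho(a_1)=\rho(a_2)$. Hence $a_1=a_2$.
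\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Lemma~\ref{lem:positive} shows that (i) implies (iii). Applied to the path spaces of $Y$, it also shows that (i) implies (ii). For the other directions, let $X$ be merely inhabited and $g:\CC_{n+1}(X,A)$. By Auxiliary Lemma~\ref{aux:fibre}, the projection
\[
\pi_g:X\times F(g)\to A,\qquad\pi_g(x,(a,e))\defeq a,
\]
is $(n+1)$-constant. Any function $\brck{X\times F(g)}\to A$ gives a function $\brck{F(g)}\to A$, since we have $\brck X$.

(iii) $\Rightarrow$ (ii). Take $A\defeq Y$. Factoring each $\pi_g$ gives a function $r$ as in~\eqref{eq:r}, with $k=n$. If we have $x:X$, the equation in the factorization shows
\[
\rho(y)=\pi_{\delta_{n+1}(y)}(x,(y,\refl))\equiv y
\]
for all $y:Y$, so $\rho$ is an equivalence. Being an equivalence is a proposition, and therefore $\brck X$ suffices for this conclusion. Now Lemma~\ref{lem:reduction} applies.

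(ii) $\Rightarrow$ (i). We use induction on $n$, for all $Y$ at once. The case $n=0$ is Theorem~\ref{thm:known}(i). Suppose that the path spaces of $Y$ are $(n+1)$-split. Fix $y_0:Y$ and write $A_y\defeq(y_0=y)$. Given a merely inhabited $X$, we apply the assumption to the functions $\pi_g$ for $g:\CC_{n+1}(X,A_y)$. This yields a function $r_y$ as in~\eqref{eq:r} for every $y:Y$, and thus a family of endofunctions $\rho_y:A_y\to A_y$. As in Hedberg's proof, based path induction shows
\[
\rho_y(p)=\rho_{y_0}(\refl)\cdot p
\]
for all $p:A_y$. So every $\rho_y$ is left-cancellable. By Lemma~\ref{lem:reduction}, the path spaces of $A_y$ are $n$-split, and $A_y$ is an $n$-type by the induction hypothesis. Hence $Y$ is an $(n+1)$-type.
\end{proof}

Together with Lemma~\ref{lem:compare}, this shows that no other choice of conditions can do better.

\begin{cor}\label{cor:kraus}
Let $n\geq0$, and let $K$ be a constancy condition of height $n+1$ for $Y$. If every function into $Y$ that satisfies $K$ factors, then $Y$ is an $n$-type. \qed
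\end{cor}

Kraus~\cite{Kraus} proves that, for an $n$-type $Y$, the canonical map from $\brck X\to Y$ to the type of functions $X\to Y$ equipped with his first $n+1$ conditions is an equivalence. By the corollary, this holds for all $X$ \emph{only} if $Y$ is an $n$-type. Already the existence of the factorizations forces this, even if they ignore the given coherence data.

\section{Factorization without an Equation}\label{sec:global}

Condition (iii) of Theorem~\ref{thm:levels} cannot be replaced by ``$Y$ is $(n+1)$-split'', since a type with a point is $k$-split for every $k$. However, the replacement is possible if we make it for all types.

\begin{thm}\label{thm:global}
For $n\geq0$, all types are $(n+1)$-split if and only if all types are $n$-types. In particular, UIP holds if every weakly constant function $X\to Y$ gives rise to some function $\brck X\to Y$.
\end{thm}

Theorem~\ref{thm:levels}(ii) shows at once that, if all types are $(n+1)$-split, they are $(n+1)$-types. The work lies in the last level. We first treat types $A$ that are \emph{homogeneous}, meaning that there are a point $a_0:A$ and equivalences $\theta_a:A\simeq A$ with $\theta_a(a)=a_0$ for all $a:A$. These correspond to the inhabited transitive types of~\cite[Section 8.4]{KECA}.

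\begin{lem}\label{lem:homogeneous}
If all types are $(n+1)$-split, then every homogeneous type $A$ is an $n$-type.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:levels}, it suffices to verify the hypothesis of Lemma~\ref{lem:reduction} with $k=n$. Let $X$ be merely inhabited. Write $\CC\defeq\CC_{n+1}(X,A)$ and $\delta\defeq\delta_{n+1}$. For $g:\CC$, abbreviate $\fst(g)(x)$ to $g(x)$, so that $\delta(a)(x)\equiv a$. Define
\[
D:\CC\to(X\to\CC),\qquad D(g)(x)\defeq(\theta_{g(x)})_\sharp(g),
\]
and put $\beta_0\defeq\lambda x.\delta(a_0)$. By Lemma~\ref{lem:closure}(iv), we have $(\theta_a)_\sharp(\delta(a))=\delta(a_0)$ for all $a$, and $(\theta_a)_\sharp$ is an equivalence. This has two consequences:
\begin{enumerate}[label=(\alph*)]
\item for every $a:A$, there is a path $\eta_a:D(\delta(a))=\beta_0$;
\item if $D(g)=\beta_0$ and $x:X$, then $\delta(g(x))=g$.
\end{enumerate}
For (b), observe that $(\theta_{g(x)})_\sharp$ sends both sides to $\delta(a_0)$.

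For $\beta:X\to\CC$, define
\begin{align*}
G_\beta&\defeq\Sigma_{g:\CC}\;D(g)=\beta,\\
W_\beta&\defeq X\times(\beta=\beta_0),\\
T_\beta&\defeq\Sigma_{\phi:G_\beta\to A}\;\bigl\lVert\Sigma_{x:X}\,\Pi_{(g,e):G_\beta}\;\phi(g,e)=g(x)\bigr\rVert.
\end{align*}
Given $(g,e):G_\beta$, property (b) provides a function $W_\beta\to F(g)$ whose first component sends $(x,q)$ to $g(x)$. This first component is $(n+1)$-constant by Auxiliary Lemma~\ref{aux:fibre}.

Suppose now that $z:\brck{\beta=\beta_0}$, so that $W_\beta$ is merely inhabited. By Lemma~\ref{lem:closure}(ii) and (iii), the function $W_\beta\to T_\beta$ which sends $(x,q)$ to evaluation at $x$ is $(n+1)$-constant. As $T_\beta$ is $(n+1)$-split, we obtain an element of $T_\beta$. Call its first component $\phi_{\beta,z}$.

Given $g:\CC$ and $s:\brck{F(g)}$, property (a) yields $z:\brck{D(g)=\beta_0}$. We set
\[
r(g,s)\defeq\phi_{D(g),z}(g,\refl).
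\]
For any $e:D(g)=\beta$ and $z':\brck{\beta=\beta_0}$, we have $\phi_{D(g),z}(g,\refl)=\phi_{\beta,z'}(g,e)$. This follows by path induction on $e$, since $z$ and $z'$ then lie in the same proposition. Taking $g\defeq\delta(a)$ and $e\defeq\eta_a$ gives
\[
\rho(a)=\phi_{\beta_0,\bproj{\refl}}(\delta(a),\eta_a).
\]
By the definition of $T_{\beta_0}$, there merely is an $x:X$ such that, for all $a$, the right-hand side equals $\delta(a)(x)\equiv a$. So $\rho$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The ``if'' direction is Lemma~\ref{lem:positive}. Suppose that all types are $(n+1)$-split, and let $Y$ be a type. We know that $Y$ is an $(n+1)$-type. Consider
\[
B\defeq\Sigma_{y:Y}\,\Omega^{n+1}(Y,y).
\]
The type $\Aut(B)$ of equivalences $B\simeq B$ is homogeneous, with $\theta_e\defeq e^{-1}\circ-$. By Lemma~\ref{lem:homogeneous}, it is an $n$-type. It embeds into $B\to B$, so the type
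\begin{equation}\label{eq:aut}
\Pi_{b:B}\,\Omega^{n+1}(B,b)\;\simeq\;\Omega^{n+1}(B\to B,\idf)\;\simeq\;\Omega^{n+1}(\Aut(B),\idf)
\end{equation}
is contractible.

For every $b\equiv(y,\alpha):B$, we construct $\tilde\alpha_b:\Omega^{n+1}(B,b)$ which $\fst:B\to Y$ maps to $\alpha$. If $n=0$, transport along $\alpha$ sends $\alpha$ to $\alpha^{-1}\cdot\alpha\cdot\alpha=\alpha$, and this gives the required loop. If $n\geq1$, we use that the fibres of $\fst$ are sets, because $Y$ is an $(n+1)$-type. The map $\Omega(B,b)\to\Omega(Y,y)$ is thus an embedding, and $\Omega^{n+1}(B,b)\to\Omega^{n+1}(Y,y)$ is an equivalence.

By~\eqref{eq:aut}, the family $\lambda b.\tilde\alpha_b$ equals $\lambda b.\refl$. Applying $\fst$ shows that every $\alpha:\Omega^{n+1}(Y,y)$ is trivial, for every $y$. Hence $Y$ is an $n$-type.
\end{proof}

\section{A Counter-Model}\label{sec:model}

Theorem~\ref{thm:sets} does not need function extensionality. We now show that its extensions do. The metatheory of this section is ZFC with Grothendieck universes $\mathcal G_0\in\mathcal G_1\in\cdots$, all contained in a further one.

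\begin{thm}\label{thm:model}
There is a model of MLTT with natural numbers, a hierarchy of universes and propositional truncations as in Section~\ref{sec:prelim}, in which
\begin{enumerate}
\item every weakly constant function $X\to Y$ gives rise to a function $\brck X\to Y$
\item every function with a coherent proof of weak constancy factors
\item some closed type is not an $n$-type for any $n$.
\end{enumerate}
\end{thm}

Chain complexes were used to interpret identity types by Warren~\cite{Warren}. The dependent products below follow the pattern of the exponentials of families of vector spaces~\cite{LV}. A related construction that refutes function extensionality is von Glehn's polynomial model~\cite{vonGlehn}; see also~\cite{CH}.

\subsection{Contexts, Types and Terms}

By a \emph{complex} we mean a vector space over $\FF$ with a linear endomap $d$ such that $dd=0$. No grading is needed. For a linear map $a$ between complexes, put $\partial a\defeq da+ad$, and call $a$ \emph{closed} if $\partial a=0$. We have $\partial(ba)=(\partial b)a+b(\partial a)$.

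A closed map $\tau:V\to K$ determines a complex $V\oplus_\tau K$ with $d(v,k)=(dv,\tau v+dk)$. For maps $\langle b,a\rangle$ into this complex and $[b,a]$ out of it, we have
\begin{equation}\label{eq:boundary}
\partial\langle b,a\rangle=\langle\partial b,\ \tau b+\partial a\rangle,\qquad\partial[b,a]=[\partial b+a\tau,\ \partial a].
\end{equation}

We define a category with families~\cite{Dybjer}. A \emph{context} is a set $S$ of indices with a complex $V_s$ for each $s\in S$. A \emph{substitution} $(S',V')\to(S,V)$ is a function $\varphi:S'\to S$ with closed maps $V'_s\to V_{\varphi(s)}$. The empty context has one index and the zero complex. Types and terms are given independently at each index, so we describe them over a single complex $V$:
\begin{itemize}
\item A \emph{type} $A=(T,K,\tau)$ consists of a set $T$ of indices and, for each $t\in T$, a complex $K_t$ and a closed map $\tau_t:V\to K_t$, called the \emph{twist}.
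\item A \emph{term} of $A$ consists of an index $t\in T$ and a linear map $a:V\to K_t$ with $\partial a=\tau_t$.
\end{itemize}
Substitutions act by reindexing and precomposition. The extension of a context by $A$ has the indices $(s,t)$ and the complexes $V_s\oplus_{\tau_t}K_t$. Its universal property is the first equation in~\eqref{eq:boundary}.

\subsection{Type Formers}

Let $A=(T,K,\tau)$ be a type over $V$. A family $B$ over $A$ consists of index sets $T'_t$, complexes $K'_{tt'}$ and twists $[\rho,\sigma]:V\oplus_\tau K_t\to K'_{tt'}$. We omit the indices of maps. Closedness of these twists means $\partial\rho=\sigma\tau$ and $\partial\sigma=0$.

\emph{Dependent pairs.} The type $\Sigma_AB$ has indices $(t,t')$, complexes $K_t\oplus_\sigma K'_{tt'}$ and twists $\langle\tau,\rho\rangle$. By~\eqref{eq:boundary}, these are closed, and a term is a pair of maps with $\partial a=\tau$ and $\partial a'=\rho+\sigma a$. This is exactly a term $a$ of $A$ together with a term of $B(a)$.

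\emph{Dependent functions.} An index of $\Pi_AB$ is a family $(t'_t,a_t)_{t\in T}$, where $t'_t\in T'_t$ and $a_t:K_t\to K'_{tt'_t}$ satisfies $\partial a_t=\sigma$. The complex at this index is $\prod_tK'_{tt'_t}$. The twist has the components $\rho+a_t\tau$, which are closed. A term thus consists of an index and maps $b_t$ with $\partial b_t=\rho+a_t\tau$. By~\eqref{eq:boundary}, this is exactly a term $(t'_t,[b_t,a_t])_{t\in T}$ of $B$ in the extended context. So the $\beta$- and $\eta$-rules hold.

\emph{Identity types.} For terms $(t,a)$ and $(u,a')$ of $A$, the identity type has no index if $t\neq u$. If $t=u$, it has one index, with complex $K_t$ and twist $a+a'$. A path is therefore a map $h$ with $\partial h=a+a'$, and $\refl$ is the zero map.

We interpret based path induction at $(t,a)$. The context extended by $y:A$ and $p:a=y$ has a single index, with complex $V\oplus K_t\oplus K_t$ and
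\[
d(v,k,l)=(dv,\ \tau v+dk,\ av+k+dl).
\]
A twist $[\rho,\sigma,\nu]$ of a type in this context satisfies $\partial\sigma=\nu$. At $(a,\refl)$, it specializes to $\rho+\sigma a$, and at $(a',h)$ to $\rho+\sigma a'+\nu h$. Given a term $b$ with $\partial b=\rho+\sigma a$, we let the eliminator keep the index of $b$ and return $b+\sigma h$. This is correct because
\[
\partial(b+\sigma h)=\rho+\sigma a+\nu h+\sigma(a+a')=\rho+\sigma a'+\nu h.
\]
For $h=0$, it returns $b$, so the computation rule holds. In the definition of path composition, $\sigma$ is the identity map. Hence composition of paths is addition.

\emph{Coproducts and base types.} Coproducts are formed by disjoint union of the index sets. The types $\mathbf 0$, $\mathbf 1$ and $\mathbb N$ have the corresponding sets as index sets, and zero complexes. Their eliminators are defined by case distinction or recursion on indices.

\emph{Universes.} The indices of $\UU_i$ are the pairs $(T,(K_t)_{t\in T})$ in $\mathcal G_i$. The complex at such an index is $\prod_tK_t$, and the twist is zero. A term of $\UU_i$ is then the same thing as a type whose indices and complexes lie in $\mathcal G_i$. All the type formers preserve this property, and $\UU_i$ has it with respect to $\mathcal G_{i+1}$.

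\emph{Truncations.} The type $\brck A$ has no index if $T$ is empty, and otherwise one index with the zero complex. It is a proposition, and there is an evident function $A\to\brck A$. The recursion principle is the special case of Theorem~\ref{thm:model}(i) in which $Y$ is a proposition. It is verified below.

All these operations commute strictly with substitution. Indeed, a substitution into $V$ leaves the index sets, the complexes and the maps $\sigma$, $\nu$ and $a_t$ unchanged, and each formula for a map out of $V$ commutes with precomposition.

\subsection{Constant Functions in the Model}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Statements (i) and (ii) are $\Pi$-types. By the axiom of choice, it suffices to construct their conclusions over a single complex $V$, given terms for all their hypotheses.

Let $X=(T,K,\tau)$ and $Y$ be types over $V$, and let $f:X\to Y$ be weakly constant. Assume a term of $\brck X$, so that we can fix $t\in T$. Weak constancy forces $f$ to send all indices of $X$ to the same index of $Y$. Let $L$ be the complex and $\tau'$ the twist there. The function $f$ consists of maps $[b_u,a_u]:V\oplus_{\tau_u}K_u\to L$ for $u\in T$, with
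\[
\partial b_u=\tau'+a_u\tau_u,\qquad\partial a_u=0.
\]
The proof of weak constancy provides, at the indices $(t,u)$, a map $[\gamma_u,\ell_u,m_u]:V\oplus K_t\oplus K_u\to L$ with
\begin{equation}\label{eq:wconst}
\partial\gamma_u+\ell_u\tau_t+m_u\tau_u=b_t+b_u,\qquad\partial\ell_u=a_t,\qquad\partial m_u=a_u.
\end{equation}

(i) Put $y\defeq b_t+\ell_t\tau_t$. Then $\partial y=\tau'+a_t\tau_t+a_t\tau_t=\tau'$, so $y$ is a term of $Y$.

(ii) Suppose that the proof of weak constancy is coherent. At the indices $(t,u,t)$, coherence is witnessed by a map $V\oplus K_t\oplus K_u\oplus K_t\to L$. Its boundary is the sum of the three paths involved. Restricting it to the first copy of $K_t$, which is a subcomplex, gives $\xi_u:K_t\to L$ with $\partial\xi_u=\ell_u+\ell_t$. By~\eqref{eq:boundary} and~\eqref{eq:wconst},
\[
\partial[\gamma_u+\xi_u\tau_t,\ m_u]=[b_t+b_u+\ell_t\tau_t,\ a_u]=[y+b_u,\ a_u].
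\]
The right-hand side is the twist of $y=f(x)$ at the index $u$. So we have a term of $\Pi_{x:X}\,y=f(x)$. This gives $\brck X\to\cone(f)$, and $f$ factors.

(iii) Let $B$ be the closed type with one index and the complex $\FF$, where $d=0$. It has the term $0$. The identity type $0=_B0$ is again $B$, with $\refl=0$. If $B$ were an $n$-type, it would therefore be a proposition, and its identity function would be weakly constant. Then~\eqref{eq:wconst} would give $\partial\ell_t=\idf$. This is impossible, since every linear endomap of $\FF$ is closed.
\end{proof}

\begin{cor}
Without function extensionality, the following are not provable:
\begin{enumerate}
\item Theorem~\ref{thm:global}, for any $n\geq0$
\item the implications \textup{(ii) $\Rightarrow$ (i)} and \textup{(iii) $\Rightarrow$ (i)} of Theorem~\ref{thm:levels}, for any $n\geq1$
\item Corollary~\ref{cor:kraus} for Kraus's conditions, for any $n\geq1$.
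\end{enumerate}
\end{cor}

\begin{proof}
For $k\geq1$, a $k$-constant function is weakly constant. So in the model, all types are $k$-split for all $k\geq1$. Applying this to $\cone(f)$ shows that every $k$-constant function $f$ with $k\geq2$ factors. By Theorem~\ref{thm:model}(ii), every function satisfying Kraus's first two conditions factors as well. The type $B$ refutes the conclusion in each case.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

The truncation level of a type is determined by how much constancy a function into it needs in order to factor. Weak constancy is enough exactly for sets, and this holds in MLTT with no assumption beyond the truncation itself. With function extensionality, $n+1$ levels are enough exactly for $n$-types. Without it, two levels can be enough for a type that has no finite truncation level.

We mention two questions that we have not settled. First, condition (iv) of Theorem~\ref{thm:sets} does not involve truncations. Is there a similar statement at each level? That is, does function extensionality prove that $Y$ is an $n$-type whenever every $(n+1)$-constant function into $Y$ is $(n+2)$-constant?

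Second, we have only classified codomains. By~\cite{KECA}, all weakly constant functions out of $X$ factor if $X$ has split support or, with function extensionality, if it is a sum of two propositions. We do not know an intrinsic description of all domains with this property.

\end{document}
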